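\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bfseries Sharp nonlocal-to-local $L^p$-convergence of convolution operators: rough domains, rigidity of the kernel, and resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

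\begin{document}
\maketitle

\begin{abstract}
We determine when, and how fast, a rescaled convolution operator on a domain converges in $L^p$ to its local limit with natural boundary condition. The kernel is even, nonnegative and has a finite second moment. If it is radial up to a linear change of variables, convergence holds on every Lipschitz domain with compact boundary and, for extendable functions, on every open set. For any other kernel it fails on every domain with nonempty compact $C^{1,1}$-boundary. The resolvents nevertheless converge in operator norm on $L^p$, $1<p<\infty$, for all kernels and all bounded $C^{1,1}$-domains. For both types of convergence we find the exact order of the error in terms of the tail of the kernel. This extends and completes a theorem of Abels, Hurm and Knopf.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^n$ be open, and let $\rho\in L^1(\R^n)$ be nonnegative, even and nontrivial. This paper is about the operators
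\begin{equation}\label{eq:Le}
\LL_\eps u(x)=\mathrm{P.V.}\int_\Omega J_\eps(x-y)\big(u(x)-u(y)\big)\dd y,
\qquad J_\eps(z)=\frac{\rho_\eps(z)}{|z|^2},
\end{equation}
where $\rho_\eps(z)=\eps^{-n}\rho(z/\eps)$ and $\eps\in(0,1]$. We write $J=J_1$. The expected limit as $\eps\to0$ is
\[
\LL u=-\Div(M\nabla u),\qquad M=\frac12\int_{\R^n}J(z)\,z\otimes z\dd z .
\]
The matrix $M$ is positive definite, and we put $A=\sqrt M$. If $\Omega$ is Lipschitz with outer normal $\nu$, then $W^{k,p}_M(\Omega)$ denotes the space of all $u\in W^{k,p}(\Omega)$ with $M\nabla u\cdot\nu=0$ on $\partial\Omega$.

\paragraph{Aim of the paper.}
For $1\le p<\infty$, \textsc{Abels}, \textsc{Hurm} and \textsc{Knopf} \cite[Theorem~3.6]{AHK} proved that $\LL_\eps\colon W^{2,p}_M(\Omega)\to L^p(\Omega)$ is bounded uniformly in $\eps$, that
\begin{equation}\label{eq:conv}
\LL_\eps u\to\LL u\quad\text{in $L^p(\Omega)$ for all $u\in W^{2,p}_M(\Omega)$,}
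\end{equation}
and that the error is $O(\eps^{1/p})$ on $W^{3,p}_M(\Omega)$. They assume that $\partial\Omega$ is compact and of class $C^3$, that $\int\rho(z)|z|\dd z<\infty$, that $\rho\in C^1(\R^n\setminus\{0\})$ with power-type bounds on $\rho$ and $\nabla\rho$, and that
\begin{equation}\label{eq:cancel}
\int_{\R^{n-1}}J\big(AQ(z',z_n)\big)\,z'\dd z'=0\qquad\text{for all $Q\in \mathrm{SO}(n)$ and a.e.\ $z_n$.}
\end{equation}
We ask which of these hypotheses are needed, what the true rate is, and what can be said about kernels that violate \eqref{eq:cancel}.

\paragraph{State of the art and related results.}
Convergence of the associated energies goes back to \textsc{Bourgain}, \textsc{Brezis} and \textsc{Mironescu} \cite{BBM} and \textsc{Ponce} \cite{Ponce}. It was applied to Cahn--Hilliard equations in \cite{MRST,DST}, and for anisotropic singular kernels by \textsc{Abels} and \textsc{Terasawa} \cite{AT}. These results give no rates. \textsc{Abels} and \textsc{Hurm} \cite{AH} obtained \eqref{eq:conv} with the rate $\eps^{1/2}$ for $p=2$ and radial $W^{1,1}$-kernels. To our knowledge, \cite{AHK} is the strongest result on \eqref{eq:conv} so far.

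On the level of solutions, \textsc{Piatnitski}, \textsc{Sloushch}, \textsc{Suslina} and \textsc{Zhizhina} \cite{PSSZ} proved resolvent estimates in $L^2(\R^n)$ for periodic convolution-type operators. The point integral method of \textsc{Li}, \textsc{Shi} and \textsc{Sun} \cite{LSS,SS} gives first order convergence for a related Neumann problem with a regular radial kernel. Recently, \textsc{Han}, \textsc{Scott} and \textsc{Tian} \cite{HST} derived $L^2$-rates for models with exterior Dirichlet data and for models whose horizon shrinks at the boundary. \textsc{Balzarotti} and \textsc{Fanizza} \cite{BF} obtained the rate $1-s$ for a fractional Cahn--Hilliard system with exterior Neumann conditions.

\paragraph{Novelties and main results.}
We call $J$ \emph{ellipsoidal} if $z\mapsto J(Az)$ is radial. All rates are expressed through the tail of $\rho$:
\begin{equation}\label{eq:eta}
T(t)=\int_{|z|>t}\rho(z)\dd z,\qquad
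\eta_p(\eps)=\Big(\int_0^1T(s/\eps)^p\dd s\Big)^{1/p}.
\end{equation}
We always have $\eta_p(\eps)\to0$. Moreover, $\eta_p(\eps)\asymp\eps^{1/p}$ if and only if $T\in L^p(0,\infty)$, which is the case under the moment condition of \cite{AHK}. In (ii)--(iv), let $n\ge2$.
\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*]
\item \emph{No regularity is needed.} For every ellipsoidal kernel, the uniform bound and \eqref{eq:conv} hold whenever $\partial\Omega$ is compact and Lipschitz. They even hold on an arbitrary open set, for functions that extend to $W^{2,p}(\R^n)$ (Theorem~\ref{thm:open}, Corollary~\ref{cor:lip}).

\item \emph{The symmetry is necessary.} Condition \eqref{eq:cancel} holds if and only if $J$ is ellipsoidal. For every other kernel, \eqref{eq:conv} is false for every $p$ and on every domain with nonempty compact $C^{1,1}$-boundary (Theorem~\ref{thm:nec}).

\item \emph{The exact rate.} For ellipsoidal kernels,
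\[
\|\LL_\eps-\LL\|_{W^{3,p}_M(\Omega)\to L^p(\Omega)}\asymp\eta_p(\eps),\qquad 1\le p<\infty .
\]
The upper bound needs a compact Lipschitz boundary, and the lower bound a compact $C^3$-boundary (Corollary~\ref{cor:lip}, Theorem~\ref{thm:sharp}).

\item \emph{A substitute for all kernels.} For every $\rho$ and every bounded $C^{1,1}$-domain,
\[
\|(1+\LL_\eps)^{-1}-(1+\LL)^{-1}\|_{L^p(\Omega)\to L^p(\Omega)}\asymp\eta_1(\eps),\qquad1<p<\infty
\]
(Theorem~\ref{thm:res}). If $\rho$ has a finite first moment, this is of order $\eps$. We do not treat the endpoints $p=1,\infty$ of this estimate.
\end{enumerate}

The proof of (i) integrates by parts against a primitive of the kernel. This device is the basis of the point integral method \cite{LSS,SS}. Our observation is that it gives an exact formula in which the boundary does not appear. The $L^2$-part of (iv) is a duality argument of Aubin--Nitsche type. Such arguments were used for nonlocal problems in \cite{HST} and for Neumann problems in homogenization by \textsc{Suslina} \cite{Suslina}. We localize the argument by exponential weights, as in Davies' method, and reach $p\ne2$ by an iteration over dyadic scales.

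\paragraph{Structure of the paper.}
Section~\ref{sec:pre} fixes the assumptions and collects some facts on the boundary. Statements (i)--(iii) are proved in Section~\ref{sec:op}, and (iv) is proved in Section~\ref{sec:res}.

\section{Assumptions and preliminaries}\label{sec:pre}

The first of the following assumptions is in force throughout. The second is imposed only where we say so.
\begin{enumerate}[leftmargin=*]
\item[\textbf{(K)}] The function $\rho\in L^1(\R^n)$ is nonnegative and even, and $\|\rho\|_{L^1}>0$.
\item[\textbf{(E)}] The function $z\mapsto J(Az)$ agrees almost everywhere with a radial function.
\end{enumerate}
From \eqref{eq:eta} and the monotonicity of $T$ we read off that
\begin{equation}\label{eq:etaprop}
\eta_1(\eps)=\int_{\R^n}\min(1,|z|)\rho_\eps(z)\dd z\le\eta_p(\eps),\qquad
c\,\eps^{1/p}\le\eta_p(\eps)\le\eps^{1/p}\|T\|_{L^p(0,\infty)} .
\end{equation}

\begin{remark}\label{rem:norm}
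Replace $\Omega$, $u$, $J$ by $A^{-1}\Omega$, $u\circ A$, $(\det A)\,J\circ A$. This turns $\LL_\eps u$ and $\LL u$ into $(\LL_\eps u)\circ A$ and $(\LL u)\circ A$; for the principal value see Proposition~\ref{prop:pv}. The new matrix is the identity. The new tail lies between $cT(Ct)$ and $CT(ct)$, so $\eta_p$ changes by a factor controlled by $M$. Hence \emph{in the proofs of our results we assume $M=I$}. Then $\LL=-\Delta$, $\|\rho\|_{L^1}=2n$, and (E) means that $J$ is radial.
\end{remark}

We write $d=\operatorname{dist}(\cdot,\partial\Omega)$, $\Sigma_s=\{x\in\R^n:d(x)\le s\}$, $H[z,z]=Hz\cdot z$, and $P_\theta=I-\theta\otimes\theta$ for unit vectors $\theta$. The norm $\|\cdot\|_p$ is taken over the set, $\Omega$ or $\R^n$, on which the function is defined, and $(\cdot,\cdot)$ is the pairing on $\Omega$. Constants $c,C>0$ never depend on $\eps$.

If $\partial\Omega$ is compact and Lipschitz, Stein's operator \cite[Chapter~VI]{Stein} extends $W^{k,p}(\Omega)$ boundedly to $W^{k,p}(\R^n)$, simultaneously for all $k$ and $p$.

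\begin{lemma}\label{lem:strip}
If $\partial\Omega$ is compact and Lipschitz, then $\int_{\Sigma_s}|f|\le C\min(s,1)\|f\|_{W^{1,1}(\R^n)}$ for all $s>0$.
\end{lemma}

\begin{proof}
Only small $s$ matter. By a partition of unity we may assume that $f$ is supported in a chart in which $\partial\Omega$ is a Lipschitz graph. There, each vertical line meets $\Sigma_s$ in a set of length at most $Cs$, and on almost every such line $\sup|f|\le\int|\partial_nf|\dd x_n$.
\end{proof}

Now let $\partial\Omega$ be nonempty, compact and of class $C^{1,1}$. Then $\Omega$ satisfies uniform interior and exterior ball conditions. For some $s_0>0$, the \emph{normal coordinates} $x=\sigma-s\nu(\sigma)$ map $\partial\Omega\times[-s_0,s_0]$ onto $\Sigma_{s_0}$ in a bi-Lipschitz way, with Jacobian $1+O(s)$ and $d(x)=|s|$. Maximizing $\sigma\cdot\theta$ over $\partial\Omega$ shows that
\begin{equation}\label{eq:gauss}
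\text{for every unit vector $\theta$ there is $\sigma\in\partial\Omega$ with $\nu(\sigma)=\pm\theta$.}
\end{equation}

\begin{lemma}\label{lem:test}
Let $n\ge2$, $n<q<\infty$, and let $\partial\Omega$ be as above. There are compactly supported $u_1,\dots,u_n\in W^{2,q}(\R^n)\subset C^1(\R^n)$ with $\nabla u_i=P_\nu\mathbf e_i$ on $\partial\Omega$. If $\partial\Omega\in C^3$, they can be chosen in $W^{3,q}(\R^n)\subset C^2(\R^n)$ with $D^2u_i[\nu,\nu]=0$ on $\partial\Omega$, and then $\Delta u_i\not\equiv0$ on $\partial\Omega$ for some $i$.
\end{lemma}

\begin{proof}
On a bounded $C^{k-1,1}$-domain, the map $u\mapsto(\partial_\nu^ju)_{j<k}$ is onto from $W^{k,q}$ to $\prod_{j<k}W^{k-j-1/q,q}$ of the boundary \cite[Theorem~1.5.1.2]{Grisvard}. We apply this to the intersection of $\Omega$ with a large ball, prescribe the traces $(x_i,0)$ or $(x_i,0,0)$, extend and cut off. In the second case $\Delta u_i=\Delta_{\partial\Omega}x_i$ on $\partial\Omega$. These functions cannot all vanish, since harmonic functions on a compact manifold are locally constant.
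\end{proof}

We always take $q$ larger than the finite exponents under consideration.

\section{Nonlocal-to-local convergence of the operator}\label{sec:op}

\subsection{Existence of the principal value}

\begin{proposition}\label{prop:pv}
Let $\Omega$ be open, $p\in[1,\infty]$ and $u\in W^{2,p}(\R^n)$. The principal value \eqref{eq:Le} exists for a.e.\ $x\in\Omega$. It does not change if the excised balls are replaced by dilates of a centred ellipsoid. We have
\begin{equation}\label{eq:drift}
\LL_\eps u=b_\eps\cdot\nabla u+\mathcal Q_\eps u,\qquad
b_\eps(x)=-\int_{\R^n}\one_{\Omega^c}(x-z)J_\eps(z)\,z\dd z,
\end{equation}
where $\mathcal Q_\eps u\to\LL u$ in $L^p(\Omega)$ as $\eps\to0$ if $p<\infty$.
\end{proposition}

\begin{proof}
We insert $u(x)-u(x-z)=\nabla u(x)\cdot z-\int_0^1(1-t)D^2u(x-tz)[z,z]\dd t$. The second term contributes
\[
\mathcal Q_\eps u(x)=-\int_{\R^n}\int_0^1\one_\Omega(x-\eps z)J(z)(1-t)D^2u(x-t\eps z)[z,z]\dd t\dd z .
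\]
By Minkowski's inequality this converges absolutely for a.e.\ $x$. If the excised set is symmetric and contained in $B_{d(x)}(0)$, the first term contributes exactly $b_\eps(x)\cdot\nabla u(x)$, because $J_\eps(z)z$ is odd and integrable away from $0$. For fixed $z$ and $t$, we have $\one_\Omega(\cdot-\eps z)D^2u(\cdot-t\eps z)\to D^2u$ in $L^p(\Omega)$. Dominated convergence gives the last claim.
\end{proof}

\subsection{Convergence on an arbitrary open set}

On a general open set, the natural boundary condition is understood in the weak sense:
\begin{equation}\label{eq:N}
\int_\Omega M\nabla u\cdot\nabla\varphi\dd x=\int_\Omega\LL u\,\varphi\dd x\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}

\begin{theorem}\label{thm:open}
Assume \textup{(E)}. Let $\Omega\subseteq\R^n$ be any open set, let $p\in[1,\infty]$, and let $u\in W^{2,p}(\R^n)$ satisfy \eqref{eq:N}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
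\item We have $\|\LL_\eps u\|_{L^p(\Omega)}\le C\|D^2u\|_{L^p(\R^n)}$, where $C$ depends only on $n$ and $M$.
\item If $p<\infty$, then $\LL_\eps u\to\LL u$ in $L^p(\Omega)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lip}
Assume \textup{(E)}, let $\partial\Omega$ be compact and Lipschitz, and let $p\in[1,\infty)$. Then $\|\LL_\eps u\|_{L^p(\Omega)}\le C\|u\|_{W^{2,p}(\Omega)}$ on $W^{2,p}_M(\Omega)$, the convergence \eqref{eq:conv} holds, and
\begin{equation}\label{eq:rate}
\|\LL_\eps u-\LL u\|_{L^p(\Omega)}\le C\,\eta_p(\eps)\,\|u\|_{W^{3,p}(\Omega)}\qquad\text{for all }u\in W^{3,p}_M(\Omega).
\end{equation}
The constants depend only on $\Omega$, $p$ and $M$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
\textbf{Step 1: An exact formula.} Write $J(z)=j(|z|)$ and define
\[
K(z)=\int_{|z|}^\infty j(r)\,r\dd r,\qquad K_\eps(z)=\eps^{-n}K(z/\eps).
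\]
Then $\nabla K_\eps=-J_\eps(z)z$ away from $0$. Polar coordinates and Fubini's theorem give
\begin{equation}\label{eq:Ktail}
\int_{|z|>t}K\dd z=\frac1n\int_{|z|>t}\Big(1-\frac{t^n}{|z|^n}\Big)\rho\dd z\le\frac{T(t)}n,\qquad\int_{\R^n}K\dd z=2 .
\end{equation}
For $r>0$, let $K_\eps^r$ be equal to $K_\eps$ outside $B_r(0)$ and be continued as a constant inside. Then $K^r_\eps\in W^{1,1}(\R^n)$ with $\nabla K_\eps^r=-\one_{\{|z|>r\}}J_\eps(z)z$, and $K_\eps^r\to K_\eps$ in $L^1$ as $r\to0$. Condition \eqref{eq:N} says that $\Div(\one_\Omega\nabla u)=\one_\Omega\Delta u$ in $\mathcal D'(\R^n)$. Therefore
\[
\int_{|z|>r}\one_\Omega(x-z)J_\eps(z)\,z\cdot\nabla u(x-z)\dd z=-K_\eps^r*(\one_\Omega\Delta u)(x).
\]
We now expand at the point $x-z$ rather than at $x$:
\[
u(x)-u(x-z)=z\cdot\nabla u(x-z)+\int_0^1t\,D^2u(x-tz)[z,z]\dd t .
\]
It follows that the truncated integrals in \eqref{eq:Le} converge in $L^p(\Omega)$ as $r\to0$, and that
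\begin{equation}\label{eq:exact}
\LL_\eps u(x)=\int_{\R^n}\one_\Omega(x-z)\Big(-K_\eps(z)\Delta u(x-z)+J_\eps(z)\int_0^1t\,D^2u(x-tz)[z,z]\dd t\Big)\mathrm dz .
\end{equation}
Minkowski's inequality yields (a).

\textbf{Step 2: The error.} For a symmetric matrix $H$, let $\Gamma_\eps(z,H)=K_\eps(z)\tr H-\frac12J_\eps(z)H[z,z]$. By \eqref{eq:Ktail} and $M=I$, we have $\int\Gamma_\eps(z,H)\dd z=\tr H$. Freezing the second derivatives in \eqref{eq:exact} at $x$, we obtain
\begin{equation}\label{eq:split}
\LL_\eps u+\Delta u=\mathcal I_\eps+\cB_\eps,\qquad
\cB_\eps(x)=\int_{\R^n}\one_{\Omega^c}(x-z)\,\Gamma_\eps\big(z,D^2u(x)\big)\dd z,
\end{equation}
where
\begin{equation}\label{eq:IB}
\begin{aligned}
\|\mathcal I_\eps\|_{p}&\le C\int_{\R^n}(K_\eps+\rho_\eps)(z)\sup_{|h|\le|z|}\|D^2u(\cdot+h)-D^2u\|_p\dd z,\\
|\cB_\eps(x)|&\le C\,T\big(d(x)/\eps\big)\,|D^2u(x)| .
\end{aligned}
\end{equation}
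Since $d>0$ in $\Omega$, both terms tend to zero in $L^p(\Omega)$ by dominated convergence. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
We extend $u$ to $\R^n$. The Gauss--Green formula gives \eqref{eq:N}, so only \eqref{eq:rate} remains to be shown. The supremum in \eqref{eq:IB} is at most $C\min(1,|z|)\|u\|_{W^{3,p}}$. Hence \eqref{eq:etaprop} and \eqref{eq:Ktail} give
\begin{equation}\label{eq:I}
\|\mathcal I_\eps\|_p\le C\eta_1(\eps)\|u\|_{W^{3,p}} .
\end{equation}
For $\tau>0$, the set $\{s\ge0:T(s/\eps)^p>\tau\}$ is an interval $[0,s(\tau))$. The layer cake formula and Lemma~\ref{lem:strip}, applied to $|D^2u|^p$, yield
\[
\|\cB_\eps\|_p^p\le C\|u\|_{W^{3,p}}^p\int_0^\infty\min(s(\tau),1)\dd\tau=C\eta_p(\eps)^p\|u\|^p_{W^{3,p}} .\qedhere
\]
\end{proof}

\begin{remark}
(a) Some extension hypothesis is needed. If $\Omega=(-1,0)\cup(0,1)$ and $u=\one_{(0,1)}$, then $\LL u=0$ but $\|\LL_\eps u\|_1\to\infty$.

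(b) The constants depend on $\rho$ only through $M$, so \eqref{eq:rate} with $\eps=1$ applies to families that do not arise by scaling. For example, let $D=\operatorname{diam}\Omega<\infty$ and $\rho=c_s|z|^{2-n-2s}\one_{\{|z|<D\}}$ with $\|\rho\|_1=2n$. Then $T(t)\le4n(1-s)\log_+(D/t)$. Thus the normalized regional fractional Laplacian on a bounded Lipschitz domain converges to $-\Delta$ as $s\to1$, at the rate $1-s$ in the norm of $W^{3,p}_I\to L^p$.
\end{remark}

\subsection{Necessity of the ellipsoidal symmetry}

\begin{theorem}\label{thm:nec}
Let $n\ge2$, $p\in[1,\infty)$, and let $\partial\Omega$ be nonempty, compact and of class $C^{1,1}$. Then \textup{(E)}, \eqref{eq:cancel} and \eqref{eq:conv} are equivalent. If \textup{(E)} fails, there is $u\in W^{2,p}_M(\Omega)$ with
\begin{equation}\label{eq:blow}
\liminf_{\eps\to0}\ \eps^{1-1/p}\,\|\LL_\eps u-\LL u\|_{L^p(\Omega)}>0 .
\end{equation}
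If $\partial\Omega\in C^3$, such a $u$ exists in $W^{3,p}_M(\Omega)$.
\end{theorem}

For instance, if $J$ is the indicator function of a symmetric convex body, then \eqref{eq:conv} holds only if the body is an ellipsoid. The theorem also shows that every kernel admitted in \cite{AHK} is a linear image of a radial one, as are the examples given there.

\begin{proof}
\textbf{Step 1: Rigidity.} For $|\theta|=1$ and $t>0$, let
\[
b(\theta,t)=\int_{z\cdot\theta>t}J(z)\,z\dd z .
\]
This function is continuous, and it is odd in $\theta$. We claim that $J$ is radial if $P_\theta b(\theta,t)=0$ for all $\theta$ and $t$. Indeed, $\psi(\xi)=\int(1-\cos(z\cdot\xi))J(z)\dd z$ is of class $C^2$. As $J$ is even, we have for $s>0$
\[
\nabla\psi(s\theta)=2\int_{z\cdot\theta>0}\sin(s\,z\cdot\theta)J(z)\,z\dd z=2s\int_0^\infty\cos(st)\,b(\theta,t)\dd t .
\]
Fubini's theorem applies because $\int_0^\infty\int_{z\cdot\theta>t}J|z|\dd z\dd t\le\|\rho\|_1$. So $\nabla\psi(\xi)$ is parallel to $\xi$, and $\psi$ is radial. Since $\Delta\psi$ is the Fourier transform of $\rho$, the claim follows.

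Integrating \eqref{eq:cancel} over $z_n>t$ gives $P_\theta b(\theta,t)=0$ for $\theta=Q\mathbf e_n$. Hence \eqref{eq:cancel} implies (E). The converse follows from the reflection $z'\mapsto-z'$. Moreover, (E) implies \eqref{eq:conv} by Corollary~\ref{cor:lip}.

\textbf{Step 2: The boundary layer.} Suppose that (E) fails. For $\sigma\in\partial\Omega$, $\nu=\nu(\sigma)$ and $0<t<s_0/\eps$, we have
\[
\eps\,b_\eps(\sigma-\eps t\nu)=-\int_{\R^n}\one_{\Omega^c}\big(\sigma-\eps(t\nu+z)\big)J(z)\,z\dd z .
\]
The integrand vanishes for $|z|<t$, so it is dominated by $\rho/t$. As $\eps\to0$, the expression therefore tends to $-\int_{z\cdot\nu<-t}Jz\dd z=b(\nu,t)$. Let $u_i$ be as in Lemma~\ref{lem:test}. Fatou's lemma in the coordinates $x=\sigma-\eps t\nu$ gives
\[
\liminf_{\eps\to0}\ \eps^{p-1}\|b_\eps\cdot\nabla u_i\|^p_{L^p(\Omega)}\ge\int_{\partial\Omega}\int_0^\infty|P_\nu b(\nu,t)\cdot\mathbf e_i|^p\dd t\dd S .
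\]
By Step 1, \eqref{eq:gauss} and continuity, the right-hand side is positive for some $i$. Now \eqref{eq:blow} follows from \eqref{eq:drift}, and it rules out \eqref{eq:conv}.
\end{proof}

\subsection{Optimality of the rate}

\begin{theorem}\label{thm:sharp}
Assume \textup{(E)}. Let $n\ge2$, $p\in[1,\infty)$, and let $\partial\Omega$ be nonempty, compact and of class $C^3$. Then
\[
\mathcal N_\eps:=\|\LL_\eps-\LL\|_{W^{3,p}_M(\Omega)\to L^p(\Omega)}\ge c\,\eta_p(\eps)\qquad\text{for all }\eps\in(0,1].
\]
In particular, the rate $\eps^{1/p}$ holds if and only if $T\in L^p(0,\infty)$, and no kernel achieves a better one.
\end{theorem}

We first compare the energies. Let $D_zv=v(\cdot+z)-v$ and $\Omega_z=\Omega\cap(\Omega-z)$, and set
\[
\EE_\eps(v,w)=\frac12\int_{\R^n}J_\eps(z)\int_{\Omega_z}D_zv\,D_zw\dd x\dd z,\qquad\EE(v,w)=\int_\Omega M\nabla v\cdot\nabla w\dd x .
\]
For $v,w\in H^1(\R^n)$ we have $(\EE_\eps-\EE)(v,w)=\frac12\int Q_z(v,w)\rho_\eps(z)\dd z$, where
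\begin{equation}\label{eq:Q}
Q_z(v,w)=\frac1{|z|^2}\Big(\int_{\Omega_z}D_zv\,D_zw\dd x-\int_\Omega(z\cdot\nabla v)(z\cdot\nabla w)\dd x\Big).
\end{equation}
When both arguments coincide, we write only one.

\begin{lemma}\label{lem:deficit}
Let $\Omega$ and $u_1,\dots,u_n$ be as in Lemma~\ref{lem:test}, and let $0\ne u_0\in C_c^\infty(\Omega)$. Then, without assuming \textup{(E)},
\[
\max_{0\le i\le n}\big(\EE(u_i)-\EE_\eps(u_i)\big)\ge c\,\eta_1(\eps).
\]
\end{lemma}

\begin{proof}
Write $z=r\theta$ with $|\theta|=1$. Jensen's inequality gives
\[
Q_z(u_i)\le\int_0^1\int_{\R^n}\big(\one_{\Omega_z}(y-tz)-\one_\Omega(y)\big)|\theta\cdot\nabla u_i(y)|^2\dd y\dd t .
\]
The integrand vanishes outside $\Sigma_r$. Put $y=\sigma-rs\nu$ with $|s|\le1$, and let $r\to0$ and $\theta\to\theta_0$. The bracket tends almost everywhere to $-1$ if $0<s<\max\{-t\,\theta_0\cdot\nu,(1-t)\,\theta_0\cdot\nu\}$, and to $0$ otherwise. Hence
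\[
\limsup\ \frac1r\sum_{i=1}^nQ_z(u_i)\le-\frac12\int_{\partial\Omega}|\theta_0\cdot\nu|\,|P_\nu\theta_0|^2\dd S,
\]
which is negative by \eqref{eq:gauss}. By compactness of the sphere, there is $r_0>0$ with $\sum_{i\ge1}Q_z(u_i)\le-c|z|$ for $|z|\le r_0$. For all $z$, this sum is at most $C$.

Next, $Q_z(u_0)\le r^{-2}\|D_zu_0\|_{L^2(\R^n)}^2-\|\theta\cdot\nabla u_0\|_2^2$. The right-hand side is continuous in $z\neq0$ and negative by Plancherel's theorem. It stays away from zero as $r\to\infty$, so it is at most $-c$ for $r\ge r_0$. For a large constant $\lambda$ we obtain
\[
\lambda Q_z(u_0)+\sum_{i\ge1}Q_z(u_i)\le-c\min(1,|z|)\qquad\text{for all }z\ne0 .
\]
It remains to integrate against $\rho_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Step 1: A bound by $\eta_1$.} The truncated integrals converge in $L^2(\Omega)$ by the proof of Theorem~\ref{thm:open}. Symmetrizing them gives $(\LL_\eps u_i,u_i)=\EE_\eps(u_i)$. As $(\LL u_i,u_i)=\EE(u_i)$, Lemma~\ref{lem:deficit} implies $\mathcal N_\eps\ge c\eta_1(\eps)$.

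\textbf{Step 2: The boundary term.} Choose $u=u_i$ with $\Delta u\not\equiv0$ on $\partial\Omega$. For $x=\sigma-s\nu$ with $0<s<s_0$, we compare $\cB_\eps(x)$ from \eqref{eq:split} with
\[
\cB^*_\eps(x)=\int_{z\cdot\nu<-s}\Gamma_\eps\big(z,D^2u(\sigma)\big)\dd z .
\]
Both regions of integration lie in $\{|z|\ge s\}$. By the ball conditions, their symmetric difference lies in $\{|s+z\cdot\nu|\le C|z|^2\}$. The fraction of the sphere $\{|z|=r\}$ covered by this set tends to zero as $r\to0$, uniformly in $s$ and $\sigma$. Moreover, $K_\eps+\rho_\eps$ is radial and $D^2u$ is uniformly continuous. So for each $\delta>0$ there is $r_\delta\in(0,\min(s_0,1))$ such that, for $s<r_\delta$,
\[
|\cB_\eps(x)-\cB_\eps^*(x)|\le\delta\,T(s/\eps)+C\,T(r_\delta/\eps)\le\delta\,T(s/\eps)+C_\delta\,\eta_1(\eps).
\]
Integration by parts in $z_1$ shows that $\alpha(t):=\int_{z_n>t}Jz_1^2\dd z=\int_{z_n>t}K\dd z$. Since $J$ is radial, $\alpha(t)\ge cT(2t)$. As $D^2u(\sigma)[\nu,\nu]=0$, we get $\cB_\eps^*(x)=\frac12\alpha(s/\eps)\Delta u(\sigma)$. Now we use
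\[
\int_0^rT(2s/\eps)^p\dd s\ge\frac12\int_0^rT(s/\eps)^p\dd s\ge\frac r2\,\eta_p(\eps)^p\qquad(0<r\le1)
\]
and fix $\delta$ small. This gives $\|\cB_\eps\|_p\ge c\eta_p(\eps)-C\eta_1(\eps)$. By \eqref{eq:split}, \eqref{eq:I} and Step 1, we conclude that $\eta_p(\eps)\le C(\mathcal N_\eps+\eta_1(\eps))\le C\mathcal N_\eps$.
\end{proof}

\section{Nonlocal-to-local convergence of the resolvent}\label{sec:res}

In this section $\Omega$ is a bounded $C^{1,1}$-domain, and (E) is not assumed. The form $\EE_\eps$ on $V=\{v\in L^2(\Omega):\EE_\eps(v)<\infty\}$ is densely defined, closed by Fatou's lemma, and Markovian. Its generator $\cA_\eps$ is the weak realization of \eqref{eq:Le}. The operators $\lambda(\lambda+\cA_\eps)^{-1}$, $\lambda>0$, are symmetric contractions on every $L^q(\Omega)$, $1\le q\le\infty$ \cite[Section~1.4]{FOT}. We set $R_\eps=(1+\cA_\eps)^{-1}$, and $R=(1+\LL)^{-1}$ with the natural boundary condition.

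We use two classical facts \cite[Sections~2.3.3 and~2.4.2]{Grisvard}. First, $R\colon L^q(\Omega)\to W^{2,q}_M(\Omega)$ is bounded for $1<q<\infty$. Second, for all $v\in H^2(\Omega)$,
\begin{equation}\label{eq:H2}
\|v\|_{H^2(\Omega)}\le C\big(\|\Delta v\|_2+\|\partial_\nu v\|_{H^{1/2}(\partial\Omega)}+\|v\|_{H^1(\Omega)}\big).
\end{equation}

\begin{theorem}\label{thm:res}
Let $1<p<\infty$. For all $\eps\in(0,1]$,
\[
\|R_\eps-R\|_{L^p(\Omega)\to L^p(\Omega)}\le C\,\eta_1(\eps).
\]
If $n\ge2$, the left-hand side is also at least $c\,\eta_1(\eps)$. The constants depend only on $\Omega$, $\rho$ and $p$.
\end{theorem}

Thus \eqref{eq:conv} becomes true for every kernel after a small correction of $u$.

\begin{corollary}
Let $1<p<\infty$, $u\in W^{2,p}_M(\Omega)$ and $u_\eps=R_\eps(u+\LL u)$. Then $\cA_\eps u_\eps-\LL u=u-u_\eps$, and hence
\[
\|u_\eps-u\|_p+\|\cA_\eps u_\eps-\LL u\|_p\le C\eta_1(\eps)\|u\|_{W^{2,p}(\Omega)} .
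\]
\end{corollary}

\subsection{Localization at a given scale}

We abbreviate $\eta=\eta_1(\eps)$ and recall that $\eps\le C\eta$. We assume that $\eps$ is small and consider scales $\ell$ with $\Lambda_0\eps\le\ell\le1$, where $\Lambda_0\ge1$ is fixed in Lemma~\ref{lem:smooth}. Constants do not depend on $\ell$.

\paragraph{Shortening the jumps.}
Let $\pi_\ell(z)=z\min(1,\ell/|z|)$, and let $\mu_\ell$ be the image of $\rho_\eps\dd z$ under $\pi_\ell$. This measure has mass $2n$, is supported in $\{|z|\le\ell\}$, and satisfies
\begin{equation}\label{eq:mu}
\frac12\int\frac{z\otimes z}{|z|^2}\dd\mu_\ell=I,\qquad\int\max(|z|,\eps)\dd\mu_\ell\le C\eta .
\end{equation}
Define
\[
\EE^{(\ell)}(v,w)=\frac12\int\frac1{|z|^2}\int_{\Omega_z}D_zv\,D_zw\dd x\dd\mu_\ell(z),\qquad
\mathfrak a(v,w)=\EE^{(\ell)}(v,w)+\ell^{-2}(v,w).
\]
The form $\EE^{(\ell)}$ differs from $\EE_\eps$ by a bounded form, so it is closed and Markovian on $V$. Its generator $\cA^{(\ell)}$ has the same contraction properties as $\cA_\eps$.

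\paragraph{Weights.}
A \emph{weight} is a function $\omega=e^\varphi$ with $\varphi\in C^2(\R^n)$, $\ell|\nabla\varphi|\le\beta$ and $\ell^2|D^2\varphi|\le\beta$. Here $\beta\in(0,\frac12]$ is a small constant, fixed below. If $\omega$ is a weight, so is $1/\omega$. All estimates are uniform in $\omega$. We write $\|v\|_\omega=\|\omega v\|_2$ and
\[
\tn v_\omega^2=\frac12\int\frac{\|\one_{\Omega_z}D_zv\|_\omega^2}{|z|^2}\dd\mu_\ell(z)+\ell^{-2}\|v\|_\omega^2\qquad(v\in V).
\]
Translations by vectors of length at most $\ell$ are uniformly bounded for $\|\cdot\|_\omega$. For $|z|\le\ell$, we have
\[
D_z(\omega^2v)=\omega^2D_zv+v(\cdot+z)D_z(\omega^2),\qquad|D_z(\omega^2)|\le C\beta|z|\ell^{-1}\omega\,\omega(\cdot+z).
\]
By the Cauchy--Schwarz inequality, we can therefore fix $\beta=\beta(n)$ so that
\begin{equation}\label{eq:coerc}
\mathfrak a(v,\omega^2v)\ge\tfrac12\tn v_\omega^2,\qquad\tn{\omega^2v}_{1/\omega}\le C\tn v_\omega .
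\end{equation}
Let $\mathsf E$ be Stein's extension followed by a fixed cutoff. For $k\le2$, the \emph{weighted extension} $v\mapsto\omega^{-1}\mathsf E(\omega v)$ is uniformly bounded for the norm $\sum_{j\le k}\ell^j\|D^jv\|_\omega$. Sobolev functions on $\R^n$ are compactly supported from now on.

For $u\in H^2(\R^n)$, set
\[
U_\ell=\one_{\Sigma_{4\ell}}|\nabla u|+\ell|D^2u|,\qquad[u]_\omega=\|U_\ell\|_\omega .
\]
We apply Lemma~\ref{lem:strip} to $\zeta\omega^2|\nabla u|^2$, where $\zeta$ is a cutoff between $\Sigma_{3\ell}$ and $\Sigma_{4\ell}$ with $|\nabla\zeta|\le1/\ell$, and also to $|\nabla u|^q$. This gives
\begin{equation}\label{eq:wstrip}
\|\one_{\Sigma_s}\nabla u\|_\omega\le C(s/\ell)^{1/2}[u]_\omega\quad(s\le3\ell),\qquad\|U_\ell\|_q\le C\ell^{1/q}\|u\|_{W^{2,q}} .
\end{equation}

\paragraph{Averages.}
For $0<h\le1$ and $x\in\Omega$, let $S_hv(x)$ be the mean of $v$ over $\Omega$ with respect to the measure $(1-|x-y|/h)_+\dd y$. The total mass of this measure on $\Omega$ is comparable to $h^n$. So $S_h$ is uniformly bounded on every $L^q(\Omega)$, and
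\begin{equation}\label{eq:Sh}
|S_hv(x)-v(x)|^2+h^2|\nabla S_hv(x)|^2\le Ch^{-n}\int_{\Omega\cap B_h(x)}|v(y)-v(x)|^2\dd y .
\end{equation}
We also write $N_hv(x)=\big(h^{-n}\int_{\Omega\cap B_h(x)}|v|^2\big)^{1/2}$ for $x\in\Omega$.

\begin{lemma}\label{lem:smooth}
Every $v\in V$ can be written as $v=w+g$ on $\Omega$, with $w\in H^1(\R^n)$, $g\in V$ and
\begin{equation}\label{eq:dec}
\|\nabla w\|_\omega+\eps^{-1}\|g\|_\omega+\tn g_\omega\le C\tn v_\omega .
\end{equation}
Moreover, $\|v-S_hv\|_2\le Ch\,\mathfrak a(v,v)^{1/2}$ for $\eps\le h\le1$.
\end{lemma}

\begin{proof}
Choose $\Lambda_0\ge1$ and a symmetric set $G\subset B_{\Lambda_0}(0)$ of positive measure on which $J\ge c$. There is $\gamma>0$ such that each slab $\{|z\cdot\theta|\le\gamma\}$ contains at most half of $G$. By symmetry, each half-space $\{z\cdot\theta<-\gamma\}$ contains at least a quarter of $G$. Every $x\in\Omega$ lies in a ball of fixed radius contained in $\Omega$. Taking for $\theta$ the direction from its centre to $x$, we find, for all small $\eps$,
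\[
|\{z\in G:x+\eps z\in\Omega\}|\ge|G|/4\qquad\text{for all }x\in\Omega .
\]
Choose $\delta\in(0,1]$ with $|G\setminus(G+a)|\le|G|/8$ for $|a|\le\delta$. If $x,y\in\Omega$ and $|x-y|\le\delta\eps$, then the set of $\xi\in\Omega$ with $\xi-x\in\eps G$ and $\xi-y\in\eps G$ has measure at least $\eps^n|G|/8$. We average the inequality
\[
|v(x)-v(y)|^2\le2|v(x)-v(\xi)|^2+2|v(y)-v(\xi)|^2
\]
over this set and integrate. Since $J_\eps\ge c\eps^{-n-2}$ on $\eps G\subset B_\ell(0)$, we obtain
\[
\eps^{-n-2}\int_\Omega\int_{\Omega\cap B_{\delta\eps}(x)}\omega(x)^2|v(x)-v(y)|^2\dd y\dd x\le C\tn v_\omega^2 .
\]
Let $w$ be the weighted extension of $S_{\delta\eps}v$, and let $g=v-S_{\delta\eps}v$. By \eqref{eq:Sh},
\[
\eps^{-1}\|g\|_\omega+\|\nabla w\|_\omega+\ell^{-1}\|w\|_\omega\le C\tn v_\omega .
\]
As $\tn w_\omega\le C(\|\nabla w\|_\omega+\ell^{-1}\|w\|_\omega)$, this proves \eqref{eq:dec}. For the last claim take $\omega=1$, and use $\|w-S_hw\|_{L^2(\Omega)}\le Ch\|\nabla w\|_2$ and $\|g-S_hg\|_2\le C\|g\|_2$.
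\end{proof}

\subsection{Consistency and local error estimates}

For $u\in H^2(\R^n)$ with $\partial_\nu u=0$ on $\partial\Omega$, we define the residual
\[
\mathfrak r(u,v)=\EE^{(\ell)}(u,v)+(\Delta u,v),\qquad v\in V .
\]

\begin{lemma}\label{lem:cons}
For such $u$, we have
\begin{align}
|\mathfrak r(u,v)|&\le C\,(\eta/\ell)\,[u]_\omega\big(\|\nabla v\|_{1/\omega}+\ell\|D^2v\|_{1/\omega}\big)&&\text{for }v\in H^2(\R^n),\label{eq:c2}\\
|\mathfrak r(u,v)|&\le C\,(\eta/\ell)^{1/2}\,[u]_\omega\,\tn v_{1/\omega}&&\text{for }v\in V .\label{eq:c1}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: Regular test functions.} Let $w\in H^1(\R^n)$. The boundary condition and \eqref{eq:mu} give $\mathfrak r(u,w)=\frac12\int Q_z(u,w)\dd\mu_\ell$, with $Q_z$ from \eqref{eq:Q}. We write
\[
\int_{\Omega_z}D_zu\,D_zw\dd x=\int_0^1\int_{\R^n}\one_{\Omega_z}(y-tz)\,D_zu(y-tz)\,z\cdot\nabla w(y)\dd y\dd t .
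\]
Here $\one_{\Omega_z}(y-tz)=\one_\Omega(y)$ for $y\notin\Sigma_{|z|}$, and
\[
|D_zu(y-tz)-z\cdot\nabla u(y)|\le|z|^2\int_{-1}^1|D^2u(y+sz)|\dd s .
\]
Hence, for $|z|\le\ell$,
\[
|Q_z(u,w)|\le\|\one_{\Sigma_{|z|}}\nabla u\|_\omega\|\one_{\Sigma_{|z|}}\nabla w\|_{1/\omega}+C|z|\,\|D^2u\|_\omega\|\nabla w\|_{1/\omega}.
\]
Applying \eqref{eq:wstrip} to both functions and integrating with the help of \eqref{eq:mu}, we get \eqref{eq:c2}. Applying it only to $u$, we get
\begin{equation}\label{eq:cw}
|\mathfrak r(u,w)|\le C(\eta/\ell)^{1/2}[u]_\omega\|\nabla w\|_{1/\omega}.
\end{equation}

\textbf{Step 2: Summation by parts.} For $|z|\le h\le\ell$, let $\chi=\one_\Omega\min\{1,(d/h-1)_+\}$. This Lipschitz function vanishes outside $\Omega_z$. So for every $g\in V$,
\begin{equation}\label{eq:sbp}
\frac1{|z|^2}\int_{\Omega_z}D_zu\,D_zg\dd x=(f_z,g)+\frac1{|z|}\int_{\Omega_z}F_z\,D_zg\dd x,
\end{equation}
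where $f_z=|z|^{-2}D_{-z}(\chi D_zu)$ and $F_z=|z|^{-1}(\one_\Omega-\chi)D_zu$. Both $\nabla\chi$ and $\one_\Omega-\chi$ vanish outside $\Sigma_{2h}$. Thus, in each of the norms $\|\cdot\|_\omega$ and $\|\cdot\|_q$,
\begin{equation}\label{eq:fF}
\|f_z\|\le C\big(\|D^2u\|+h^{-1}\|\one_{\Sigma_{3h}}\nabla u\|\big),\qquad\|F_z\|\le C\|\one_{\Sigma_{3h}}\nabla u\| .
\end{equation}
Take $h=\max(|z|,\eps)$. By \eqref{eq:wstrip}, we have $\|f_z\|_\omega\le C(\eps\ell)^{-1/2}[u]_\omega$ and $\|F_z\|_\omega\le C(h/\ell)^{1/2}[u]_\omega$. Also $\|\Delta u\|_\omega\le C(\eps\ell)^{-1/2}[u]_\omega$. Integrating \eqref{eq:sbp} and using \eqref{eq:mu}, we find
\[
|\mathfrak r(u,g)|\le C[u]_\omega\big((\eps\ell)^{-1/2}\|g\|_{1/\omega}+(\eta/\ell)^{1/2}\tn g_{1/\omega}\big).
\]
Together with \eqref{eq:cw}, $\eps\le C\eta$, and Lemma~\ref{lem:smooth} for the weight $1/\omega$, this proves \eqref{eq:c1}.
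\end{proof}

Now fix $q\in[2,\infty)$ and $f\in L^\infty(\Omega)$, and let $u=\mathsf ERf$. Then $u$ and $\Delta u$ are bounded on $\Omega$, and $\|u\|_{W^{2,q}}\le C\|f\|_q$. The \emph{error at scale $\ell$} is
\[
e_\ell=(\ell^{-2}+\cA^{(\ell)})^{-1}(\ell^{-2}u-\Delta u)-u\ \in V\cap L^\infty(\Omega).
\]
It satisfies
\begin{equation}\label{eq:err}
\mathfrak a(e_\ell,v)=-\mathfrak r(u,v)\qquad\text{for all }v\in V .
\end{equation}
Let $\Phi(a)=|a|^{q-2}a$. For real $a,b$ and $m=|a|+|b|$, we have the elementary inequalities
\begin{equation}\label{eq:elem}
\begin{gathered}
\big||a|^{q/2}-|b|^{q/2}\big|^2\le Cm^{q-2}|a-b|^2\le C'(a-b)\big(\Phi(a)-\Phi(b)\big),\\
|\Phi(a)-\Phi(b)|\le Cm^{q-2}|a-b| .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:local}
We have $\|N_\ell e_\ell\|_q\le C\eta\,\ell^{1/q}\|f\|_q$ and $\|e_\ell\|_q\le C\ell^{1+1/q}\|f\|_q$.
\end{lemma}

\begin{proof}
We write $e=e_\ell$.

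\textbf{Step 1: Weighted duality.} Testing \eqref{eq:err} with $\omega^2e$ and using \eqref{eq:coerc} and \eqref{eq:c1}, we get
\begin{equation}\label{eq:energy}
\tn e_\omega\le C(\eta/\ell)^{1/2}[u]_\omega .
\end{equation}
Let $v\in H^2(\Omega)$ solve $\ell^{-2}v-\Delta v=\omega^2e$ with $\partial_\nu v=0$. Testing with $\omega^{-2}v$ gives
\[
\ell^{-1}\|v\|_{1/\omega}+\|\nabla v\|_{1/\omega}\le C\ell\|e\|_\omega,\qquad\text{and so}\qquad\|\Delta v\|_{1/\omega}\le C\|e\|_\omega .
\]
We apply \eqref{eq:H2} to $v/\omega$. Its normal derivative is $\nu\cdot v\nabla(1/\omega)$, whose $H^{1/2}(\partial\Omega)$-norm is at most $C\|v\nabla(1/\omega)\|_{H^1(\Omega)}\le C\|e\|_\omega$. After weighted extension, we thus have
\[
[v]_{1/\omega}\le\|\nabla v\|_{1/\omega}+\ell\|D^2v\|_{1/\omega}\le C\ell\|e\|_\omega .
\]
By the equation for $v$ and \eqref{eq:err},
\[
\|e\|_\omega^2=\mathfrak a(e,v)-\mathfrak r(v,e)=-\mathfrak r(u,v)-\mathfrak r(v,e).
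\]
We estimate the first term by \eqref{eq:c2}, and the second by \eqref{eq:c1} and \eqref{eq:energy}. Each is at most $C\eta[u]_\omega\|e\|_\omega$. Hence $\|e\|_\omega\le C\eta[u]_\omega$.

For $x\in\Omega$, choose $\omega(y)=\exp\big(-\beta\sqrt{1+|y-x|^2/\ell^2}\,\big)$. Then
\[
N_\ell e(x)^2\le C\eta^2\ell^{-n}\int_{\R^n}\exp(-2\beta|x-y|/\ell)\,U_\ell(y)^2\dd y .
\]
Young's convolution inequality in $L^{q/2}$ and \eqref{eq:wstrip} give the first claim.

\textbf{Step 2: A crude $L^q$-bound.} We test \eqref{eq:err} with $\Phi(e)$ and use \eqref{eq:sbp} with $h=\ell$. By \eqref{eq:fF}, we have $\|f_z\|_q+\|\Delta u\|_q\le C\ell^{-1}\|U_\ell\|_q$ and $\|F_z\|_q\le C\|U_\ell\|_q$. By \eqref{eq:elem},
\[
|z|^{-1}|F_z||D_z\Phi(e)|\le|z|^{-2}D_ze\,D_z\Phi(e)+C\big(|e|+|e(\cdot+z)|\big)^{q-2}|F_z|^2 .
\]
The first term on the right is absorbed by $\EE^{(\ell)}(e,\Phi(e))$. H\"older's inequality leaves
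\[
\ell^{-2}\|e\|_q^q\le C\ell^{-1}\|U_\ell\|_q\|e\|_q^{q-1}+C\|U_\ell\|_q^2\|e\|_q^{q-2}.
\]
So $\|e\|_q\le C\ell\|U_\ell\|_q$, and \eqref{eq:wstrip} gives the second claim.
\end{proof}

The nonlocal resolvent need not improve integrability. The next lemma shows that it does so up to an arbitrarily small error.

\begin{lemma}\label{lem:interp}
For each $\vartheta\in(0,1)$ there are $\Lambda\ge\Lambda_0$ and $C_\vartheta$ with the following property. If $\Lambda\eps\le\ell\le1$, $g\in L^\infty(\Omega)$ and $v=(1+\ell^2\cA^{(\ell)})^{-1}g$, then
\[
\|v\|_q\le\vartheta\|g\|_q+C_\vartheta\|N_{\ell/2}v\|_q .
\]
\end{lemma}

\begin{proof}
Let $w=|v|^{q/2}$. We test the equation with $\Phi(v)$. By \eqref{eq:elem} and $\|v\|_q\le\|g\|_q$, we get $\ell^2\mathfrak a(w,w)\le C\|g\|_q^q$. Let $\tau\in(0,\frac12)$ and suppose that $h=\tau\ell\ge\eps$. Lemma~\ref{lem:smooth} gives
\[
\|v\|_q=\|w\|_2^{2/q}\le\|(S_hw)^{2/q}\|_q+C\tau^{2/q}\|g\|_q .
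\]
On a probability space, $\|\cdot\|_{L^{q/2}}\le\tau\|\cdot\|_{L^q}+C_\tau\|\cdot\|_{L^2}$ by the inequalities of H\"older and Young. Therefore, pointwise,
\[
(S_hw)^{2/q}\le\tau\,(S_h|v|^q)^{1/q}+C_\tau N_{\ell/2}v .
\]
Since $S_h$ is bounded on $L^1(\Omega)$, we arrive at $\|v\|_q\le C\tau^{2/q}\|g\|_q+C_\tau\|N_{\ell/2}v\|_q$. It remains to choose $\tau$ small and $\Lambda=\max(\Lambda_0,1/\tau)$.
\end{proof}

\subsection{Iteration over dyadic scales}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
For the upper bound, symmetry of $R_\eps-R$ allows us to assume $p=q\ge2$, and density allows us to assume $f\in L^\infty(\Omega)$. We may also assume that $\eps$ is small, since $\|R_\eps-R\|\le2$ and $\eta\ge c\eps$. We normalize $\|f\|_q=1$.

\textbf{Step 1: Changing the scale.} The form $\frac12|z|^{-2}\int_{\Omega_z}D_zv\,D_zw$ is represented by the operator
\[
\mathcal D_zv(x)=\frac1{2|z|^2}\sum_\pm\one_\Omega(x\pm z)\big(v(x)-v(x\pm z)\big),
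\]
whose norm on every $L^r(\Omega)$, $1\le r\le\infty$, is at most $2|z|^{-2}$. Consequently,
\[
\mathcal G_\ell:=\cA^{(\ell)}-\cA^{(\ell/2)}=\int_{|z|>\ell/2}\big(\mathcal D_{\pi_\ell(z)}-\mathcal D_{\pi_{\ell/2}(z)}\big)\rho_\eps(z)\dd z
\]
has norm at most $C\ell^{-2}$. For $\ell/2\le|z|\le\ell$, formulas \eqref{eq:sbp} and \eqref{eq:fF} with $h=\ell$ show that $\|\mathcal D_zu\|_q\le C\ell^{-1}\|U_\ell\|_q$. Since $\int_{|z|>\ell/2}\rho_\eps\le2\eta/\ell$, we obtain
\begin{equation}\label{eq:Gu}
\ell^2\|\mathcal G_\ell u\|_q\le C\eta\,\ell^{1/q}.
\end{equation}
In the same way, $\cA_\eps-\cA^{(1)}$ has norm at most $4\eta$. As $u+e_1=(1+\cA^{(1)})^{-1}f$, the resolvent identity gives
\begin{equation}\label{eq:top}
\|R_\eps f-Rf\|_q\le\|e_1\|_q+4\eta .
\end{equation}

\textbf{Step 2: The recursion.} Let $\Lambda$ be as in Lemma~\ref{lem:interp}, and let $2\Lambda\eps\le\ell\le1$. Subtracting the equations for $e_\ell$ and $e_{\ell/2}$, we find
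\[
(1+\ell^2\cA^{(\ell)})(e_\ell-e_{\ell/2})=3e_{\ell/2}-\ell^2\mathcal G_\ell(u+e_{\ell/2}).
\]
The right-hand side is bounded. By \eqref{eq:Gu}, its $L^q$-norm is at most $C_0\|e_{\ell/2}\|_q+C\eta\ell^{1/q}$, where $C_0$ does not depend on $\vartheta$. Since $N_{\ell/2}\le2^{n/2}N_\ell$, Lemma~\ref{lem:local} gives $\|N_{\ell/2}(e_\ell-e_{\ell/2})\|_q\le C\eta\ell^{1/q}$. Lemma~\ref{lem:interp} now yields
\[
\|e_\ell\|_q\le(1+C_0\vartheta)\|e_{\ell/2}\|_q+C_\vartheta\,\eta\,\ell^{1/q}.
\]
Fix $\vartheta$ with $1+C_0\vartheta\le2^{1/(2q)}$, which also fixes $\Lambda$. Let $m$ be the largest integer with $2^{-m}\ge\Lambda\eps$; it is positive for small $\eps$. The second estimate of Lemma~\ref{lem:local} gives $\|e_{2^{-m}}\|_q\le C\eps\,2^{-m/q}$. Iterating, we obtain
\[
\|e_1\|_q\le2^{m/(2q)}\|e_{2^{-m}}\|_q+C\eta\sum_{k=0}^{m-1}2^{k/(2q)}2^{-k/q}\le C\eta .
\]
In view of \eqref{eq:top}, the upper bound is proved.

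\textbf{Step 3: The lower bound.} Let $n\ge2$ and $\eps\in(0,1]$. Take $u_0,\dots,u_n$ from Lemma~\ref{lem:deficit}, and put $f_i=u_i-\Delta u_i\in L^p(\Omega)\cap L^{p'}(\Omega)$. The variational characterization of $R_\eps$ gives
\[
(R_\eps f_i,f_i)\ge2(f_i,u_i)-(u_i,u_i)-\EE_\eps(u_i)=(Rf_i,f_i)+\EE(u_i)-\EE_\eps(u_i).
\]
By Lemma~\ref{lem:deficit}, there is an $i$ with $\|R_\eps-R\|_{L^p\to L^p}\,\|f_i\|_p\|f_i\|_{p'}\ge c\eta_1(\eps)$. This finishes the proof.
\end{proof}

\end{document}
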